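\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rks}{Remarks}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{The complexity of the base size of a transitive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The base size of a permutation group of degree $n$ is the least number of points whose pointwise stabiliser is trivial. For a primitive group it is determined up to a constant factor by the order and the degree, whilst the known hardness results use abelian groups with many orbits. We treat the transitive groups, which lie in between. We prove that their base size is NP-hard to compute, and that it cannot be approximated within any constant factor unless $\EXP=\NEXP$. Under a slightly stronger hypothesis we find the optimal approximation ratio: it is $(1+o(1))\ln\ln n$, the ratio of the greedy algorithm, even for transitive $2$-groups.
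\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a permutation group of degree $n$. A set of points is a \emph{base} for $G$ if only the identity fixes all of them, and the \emph{base size} $b(G)$ is the least cardinality of a base. Most permutation group algorithms begin by choosing a base, and run faster when it is short (see \cite{ser}), so one would like to compute $b(G)$, or at least to estimate it well. The standard estimate comes from the greedy algorithm analysed by Blaha \cite{blaha}, which repeatedly fixes a point in a longest orbit of the current stabiliser $H$. Write $b=b(G)$, and take $\log$ to base two. Since $H$ has a base of size $b$, it has an orbit of length at least $|H|^{1/b}$. Each step therefore multiplies $\log|H|$ by at most $1-1/b$, and also decreases it by at least one. As $\log|G|\leq b\log n$, the algorithm returns a base of size at most
\begin{equation}\label{greedy}
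\lceil b\ln\log n\rceil+b\leq(\ln\ln n+3)\,b(G).
\end{equation}

For primitive groups far more is known. Pyber's conjecture is now a theorem, and in the form proved by Halasi, Liebeck, and Mar\'oti \cite{hlm} it states that
\begin{equation}\label{pyber}
\frac{\log|G|}{\log n}\leq b(G)\leq 2\,\frac{\log|G|}{\log n}+24.
\end{equation}
In many cases there are exact formulae. For instance, del Valle and Roney-Dougal \cite{dvrd} found the base sizes of the symmetric and alternating groups acting on subsets (see also \cite{MeSp}), which completed the calculation for almost simple primitive groups with alternating socle. Greedy bases of primitive groups have also been studied, following a conjecture of Cameron \cite{cam}; see \cite{dvrd2}.

For arbitrary groups the results are negative. Blaha \cite{blaha} proved in 1992 that computing $b(G)$ is NP-hard. Arvind, Fuhlbr\"uck, K\"obler, Kuhnert, and Rattan \cite[Theorem 2.7]{afkkr} later observed that the factor $\ln\ln n$ in \eqref{greedy} cannot be improved unless $\mathrm{P}=\mathrm{NP}$. Both arguments encode a covering problem in an abelian group which has one orbit for each set. They say nothing about transitive groups, since a transitive abelian group has base size one.

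In this paper we ask whether the base size of a transitive group can be calculated, or estimated as in \eqref{pyber}, and show that it cannot. Groups are given by generating permutations. An algorithm \emph{approximates base size within $\alpha(n)$} on a class of groups if it returns a number between $b(G)$ and $\alpha(n)b(G)$ for every $G$ in the class of sufficiently large degree $n$. Recall that $\EXP$ and $\NEXP$ consist of the languages whose words of length $m$ can be recognised in deterministic, respectively non-deterministic, time $2^{\poly(m)}$. Our main theorem shows that transitivity does not allow any asymptotic improvement on \eqref{greedy}.

\begin{thm}\label{main}
Suppose that some polynomial-time algorithm approximates base size within $\alpha(n)$ on the class of transitive $2$-groups.
\begin{itemize}
\item[(i)] If $\alpha$ is constant, then $\EXP=\NEXP$.
\item[(ii)] If $\alpha(n)=(1-\varepsilon)\ln\ln n$ for some $\varepsilon\in(0,1)$, then every language in $\NEXP$ can be decided in deterministic time $2^{m^{O(\log\log m)}}$.
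\end{itemize}
\end{thm}

We also extend Blaha's theorem on the exact value.

\begin{thm}\label{exact}
Given a transitive permutation group $G$ and an integer $l$, it is NP-complete to decide whether $b(G)\leq l$. This remains true when $G$ is metabelian.
\end{thm}

\begin{rks}
To our knowledge these are the first hardness results for the base size of transitive groups given by permutations. The groups used for Theorem~\ref{main} have derived length at most three and elementary abelian point stabilisers. By padding, the conclusion of (ii) would force deterministic and non-deterministic doubly exponential time to coincide. The hypotheses needed to exclude the conclusions of Theorem~\ref{main} are stronger than $\mathrm{P}\neq\mathrm{NP}$, and we do not prove that the approximation problem is NP-hard. The class $\NEXP$ appears because our instances are so symmetric that they have very short descriptions, as in the translation-invariant tiling problems of Gottesman and Irani \cite{gi}.
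\end{rks}

It is easy to see that \eqref{pyber} fails for transitive groups (Example~\ref{hyper}). Theorem~\ref{main}(i) shows that it cannot be repaired by bringing in other efficiently computable invariants.

\begin{cor}
Unless $\EXP=\NEXP$, there is no polynomial-time computable function $f$ and constant $c$ such that $f(G)\leq b(G)\leq cf(G)$ for all transitive groups $G$.
\end{cor}

The paper is organised as follows. In Section~\ref{mach} we turn any covering problem whose sets are small, and fall into few orbits under a group, into a transitive permutation group. In Section~\ref{pcp} we prove a version of the PCP theorem in which the clauses fall into few orbits. These are combined in Section~\ref{approx} to prove Theorem~\ref{main}. Section~\ref{np} contains the proof of Theorem~\ref{exact}, which needs only Lemma~\ref{code}.

\section{Bases and set systems}\label{mach}

In this section we build the transitive groups that we need. Groups act on the left, and $[r]:=\{1,\dots,r\}$.

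Let $P$ be a finite group and let $Z$ be a finite elementary abelian $2$-group. A \emph{code over $P$} is a non-zero additive group $K$ of functions $P\to Z$ such that $x\mapsto f(gx)$ lies in $K$ for all $f\in K$ and $g\in P$. A subset $S$ of $P$ \emph{detects} $K$ if no non-zero member of $K$ vanishes on $S$.

\begin{lemma}\label{code}
Let $K$ be a code over $P$, and let $Z_0=\{f(1):f\in K\}$. There is a transitive group $G\cong K\rtimes P$ of degree $|P||Z_0|$ such that $b(G)$ is the least size of a set that detects $K$.
\end{lemma}

\begin{proof}
By invariance, $Z_0=\{f(x):f\in K\}$ for every $x\in P$. The permutations
$$(x,z)\mapsto(gx,z+f(x))\qquad(g\in P,\ f\in K)$$
of $P\times Z_0$ therefore form a transitive group $G\cong K\rtimes P$. Such a permutation fixes $(x,z)$ if and only if $g=1$ and $f(x)=0$. Hence a set of points is a base if and only if its projection to $P$ detects $K$.
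\end{proof}

Generators for $G$ can be written down in polynomial time from the multiplication table of $P$, the elements of $Z$, and a spanning set for $K$. Our first use of the lemma is for covering problems with a single orbit of sets.

\begin{lemma}\label{oneorbit}
Let $P$ act on a non-empty finite set $X$, and suppose that the translates of $Y\subseteq X$ cover $X$. There is a transitive group $G\cong\F_2^X\rtimes P$ of degree $2^{|Y|}|P|$ such that $b(G)$ is the least number of translates of $Y$ that cover $X$.
\end{lemma}

\begin{proof}
For $u\in\F_2^X$ define $f_u:P\to\F_2^Y$ by $f_u(g)(y)=u(gy)$. These functions form a code $K$ over $P$, and $f_u(g)=0$ if and only if $u$ vanishes on $gY$. Thus $K\cong\F_2^X$, and $S$ detects $K$ if and only if $\bigcup_{g\in S}gY=X$. Now apply Lemma~\ref{code}.
\end{proof}

\begin{ex}\label{hyper}
Let $P=\F_2^d$, let $X$ be the set of its $2^{d+1}-2$ affine hyperplanes, and let $Y$ consist of those through the origin. A subset of $P$ meets every hyperplane if and only if it lies in none, so $b(G)=d+1$. The degree is $n=2^{d+2^d-1}$. Hence $|G|<n^2$, and yet $b(G)>\log\log n$.
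\end{ex}

We next allow several orbits of sets. A \emph{$P$-system with $r$ orbits} is a non-empty finite $P$-set $X$ together with subsets $X_1,\dots,X_r$. Its \emph{width} is $\max_a|X_a|$. Its \emph{covering number} $\tau$ is the least number of sets $gX_a$, with $g\in P$ and $a\in[r]$, that cover $X$; we put $\tau=\infty$ if there is no cover. To merge the orbits we take several copies of $X$ and use one set in each copy simultaneously. We do not know how often an optimal cover uses each orbit, so the construction returns one group for each guess.

\begin{prop}\label{merge}
Let $P$ be an elementary abelian $2$-group, and consider a $P$-system with $r$ orbits, width at most $s$, and covering number $\tau<\infty$. Let $R>r$ be a power of two, and put $N=R(2^s|P|)^R$. For each surjection $\kappa:\Z_R\to[r]$ one can construct, in time polynomial in $N$, a transitive $2$-group $G_\kappa$ of degree between $|P|$ and $N$, in such a way that
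$$\tau\leq\min_\kappa b(G_\kappa)\leq\frac{R}{R-r}\,\tau+R.$$
\end{prop}

\begin{proof}
Let the element $(g,j)$ of $P\wr\Z_R$, where $g=(g_i)_{i\in\Z_R}$ and $j\in\Z_R$, act on $X\times\Z_R$ by $(x,i)\mapsto(g_{i+j}x,i+j)$. Put $Y=\bigcup_i X_{\kappa(i)}\times\{i\}$, so that $|Y|\leq Rs$ and
$$(g,j)Y=\bigcup_{i\in\Z_R}g_iX_{\kappa(i-j)}\times\{i\}.$$
These translates cover $X\times\Z_R$, because $\kappa$ is surjective. Let $G_\kappa$ be the group given by Lemma~\ref{oneorbit}. The claims on degree and time follow, since $|X|\leq rs|P|$. Intersecting a cover with $X\times\{0\}$ shows that $b(G_\kappa)\geq\tau$.

For the upper bound, fix an optimal cover of $X$, using $c_a$ translates of $X_a$. Let $e=\lfloor\tau/(R-r)\rfloor+1$ and $R_a=\lfloor c_a/e\rfloor+1$. Then $\sum_aR_a\leq\tau/e+r\leq R$, so some $\kappa$ takes each value $a$ at least $R_a$ times. We use $e$ translates $(g,j)Y$ for each $j\in\Z_R$. For fixed $i$ and $a$, at least $eR_a\geq c_a$ of these $eR$ translates have $\kappa(i-j)=a$. Their $i$th coordinates $g_i$ can therefore be chosen so that $X\times\{i\}$ is covered. The choices for different $i$ are independent, so $b(G_\kappa)\leq eR\leq\tau R/(R-r)+R$.
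\end{proof}

\section{Formulae with few orbits}\label{pcp}

The degree in Proposition~\ref{merge} is exponential in the number of orbits, so we need hard instances in which this number is very small. They are supplied by the following result. If a group permutes a set of Boolean variables, then it also permutes the clauses in those variables.

\begin{prop}\label{sympcp}
For each language $L\in\NEXP$ there are a constant $\gamma\in(0,1)$ and an algorithm with the following property. Given a word $x$ of length $m$, the algorithm constructs in time $2^{\poly(m)}$ an elementary abelian $2$-group $P$ with $2^m\leq|P|\leq2^{\poly(m)}$, a $P$-set of Boolean variables, and clauses $C_1,\dots,C_r$, each a disjunction of three literals, such that $r\leq\poly(m)$ and the following hold.
\begin{itemize}
\item[(i)] If $x\in L$, then some assignment satisfies $gC_a$ for all $(g,a)\in P\times[r]$.
\item[(ii)] If $x\notin L$, then every assignment falsifies $gC_a$ for at least a proportion $\gamma$ of the pairs $(g,a)$.
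\end{itemize}
\end{prop}

We follow the algebraic approach to probabilistically checkable proofs \cite{bfl,almss}, certifying that a polynomial vanishes on a cube as in \cite{bs}. In those constructions the test made at a point depends on the coordinates of that point, and this destroys the symmetry. We instead make the coordinates part of the proof, and check them by a test which commutes with translations.

Three known results are needed. The first is the $\NEXP$-completeness of oracle satisfiability \cite[Proposition 4.2]{bfl}. After adding dummy variables, it says that from $x$ one can compute in polynomial time an integer $d\geq m$ and a Boolean formula $B$ in $4d+3$ variables, such that $x\in L$ if and only if there is a function $A:\{0,1\}^d\to\{0,1\}$ for which
\begin{equation}\label{oracle}
B\bigl(b_0,b_1,b_2,b_3,A(b_1),A(b_2),A(b_3)\bigr)\text{ is true for all }b_0,b_1,b_2,b_3\in\{0,1\}^d.
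\end{equation}

The second is the existence of \emph{assignment testers} \cite[Corollary 9.3]{dinur} (see also \cite{bghsv}), whose constraints we rewrite as clauses. There are a constant $c_1>0$ and a polynomial-time algorithm which converts a Boolean circuit into a list of clauses with three literals each, in the input variables and some auxiliary variables, with two properties. Every accepted input extends to an assignment satisfying all the clauses. If an input differs from every accepted input in at least a proportion $\delta\leq 1$ of its bits, then each of its extensions falsifies at least a proportion $c_1\delta$ of the clauses.

The third is the low-degree test, which we need for vector-valued functions. Degree always means total degree.

\begin{lemma}\label{ldt}
There are constants $0<\delta_0\leq1/100$ and $c_0\geq6$ such that the following holds. Let $h\geq1$, let $F$ be a field of order $q\geq c_0h^3$, let $Y$ be a finite-dimensional $F$-space, and let $f:Y\to F^k$. For each $(y,y')\in Y^2$ let $p_{y,y'}:F\to F^k$ be a polynomial map of degree at most $h$. Suppose that
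$$p_{y,y'}(c)=f(y+c(y'-y))$$
fails for at most a proportion $\delta_0$ of the triples $(y,y',c)$. Then $f$ differs from some polynomial map of degree at most $h$ on at most a proportion $4\delta_0$ of $Y$.
\end{lemma}

\begin{proof}
For $k=1$ this is the low-degree test of Arora, Lund, Motwani, Sudan, and Szegedy \cite{almss}, with $2\delta_0$ in place of $4\delta_0$. So for each linear functional $\mu$ on $F^k$ there is a polynomial $g_\mu$ of degree at most $h$ which differs from $\mu\circ f$ on at most a proportion $2\delta_0$ of $Y$. For $c\in F$, the polynomial $g_{c\mu+\nu}-cg_\mu-g_\nu$ vanishes on at least a proportion $1-6\delta_0>h/q$ of $Y$, and so is zero by the Schwartz--Zippel lemma. Hence $g_\mu=\mu\circ g$ for a single polynomial map $g$. If $f(y)\neq g(y)$ then at least half of the functionals separate these two vectors, and averaging over $\mu$ gives the result.
\end{proof}

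\begin{proof}[Proof of Proposition~\ref{sympcp}]
We first construct a system of constraints over a large alphabet, and then convert it into clauses.

\emph{The constraints.} Let $e\geq2$ be a polynomial bound on the size of $B$. Arithmetising the negation of $B$ gives a polynomial $\beta$ over $\F_2$, of degree at most $e$ and with a formula of size $\poly(m)$, which vanishes at a Boolean point if and only if $B$ is true there. Put $h=ed$, let $q$ be the least power of two with $q\geq\max(c_0h^3,4/\delta_0)$, and let $F=\F_q$. For $u_i=(b_i,t_i)\in F^d\times F$ define
$$\Phi(u_0,u_1,u_2,u_3)=\bigl(\beta(b_0,b_1,b_2,b_3,t_1,t_2,t_3),\ t_0^2-t_0\bigr)\in F^2.$$

Let $V=F^7\times F^d$, and let $P$ be the additive group of affine maps $g:F^7\to F^d$. Then $P$ is an elementary abelian $2$-group of order $q^{8d}$, and it acts on $V$ by the affine transformations $(a,b)\mapsto(a,b+g(a))$. Our unknowns, which we call \emph{cells}, are the following:
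\begin{itemize}
\item a value $f(v)=(\xi(v),A(v))\in F^d\times F$ for each $v\in V$;
\item a value $Q(w)=(Q_{ij}(w))\in(F^2)^{4d}$ for each $w\in V^4$, where $0\leq i\leq3$ and $j\in[d]$;
\item a polynomial map $p_{v,v'}:F\to F^{d+1}$ of degree at most $h$ for all $v,v'\in V$;
\item a polynomial map $p_{w,w'}:F\to(F^2)^{4d}$ of degree at most $h$ for all $w,w'\in V^4$.
\end{itemize}
The group $P$ permutes the cells by acting on their indices. Given $v_0,\dots,v_7\in V$ and $c,c'\in F$, put $w=(v_0,\dots,v_3)$, $w'=(v_4,\dots,v_7)$, and $s=c'(1,c,\dots,c^{d-1})\in F^d$. The corresponding \emph{constraint} is the conjunction of the equations
\begin{align}
p_{v_0,v_1}(c)&=f(v_0+c(v_1-v_0)),\label{T1}\\
p_{w,w'}(c)&=Q(w+c(w'-w)),\label{T2}\\
\xi(v_0+(0,s))&=\xi(v_0)+s,\label{T3}\\
\Phi(f(v_0),\dots,f(v_3))&=\sum_{i=0}^3\sum_{j=1}^d\bigl(\xi_j(v_i)^2-\xi_j(v_i)\bigr)Q_{ij}(w).\label{T4}
\end{align}
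It involves at most ten cells. Each $g\in P$ is affine and commutes with translation by $(0,s)$. Replacing every $v_i$ by $gv_i$ therefore imposes the same condition on the images under $g$ of those cells.

Write $v_i=(a_i,b_i)$. Call a constraint \emph{generic} if $a_0,\dots,a_7$ are affinely independent, and \emph{basic} if in addition every $b_i$ is zero. At most a proportion $\sum_{i=1}^7q^{i-8}\leq2/q\leq\delta_0/2$ of the constraints are not generic. An affine map on $F^7$ can be prescribed freely, and is then determined, on eight affinely independent points. Hence each generic constraint is $g\theta$ for a unique $g\in P$ and a unique basic constraint $\theta$. There are at most $q^{58}\leq\poly(m)$ basic constraints.

\emph{If $x\in L$, then all constraints can be satisfied.} Let $\hat A:F^d\to F$ be the multilinear extension of a solution of \eqref{oracle}, and put $f(a,b)=(b,\hat A(b))$. Then \eqref{T3} holds. The left side of \eqref{T4} is a polynomial map of degree at most $h$ in the coordinates $b_{ij}$ of $b_0,\dots,b_3$, and it vanishes on $\{0,1\}^{4d}$. On division by the polynomials $b_{ij}^2-b_{ij}$ it leaves a multilinear remainder which vanishes on $\{0,1\}^{4d}$, and so is zero. The quotients $Q_{ij}$ have degree at most $h$ and satisfy \eqref{T4}. Restricting $f$ and $Q$ to lines gives \eqref{T1} and \eqref{T2}.

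\emph{If some filling of the cells violates at most a proportion $\delta_0/2$ of the generic constraints, then $x\in L$.} Such a filling violates at most a proportion $\delta_0$ of all constraints. By \eqref{T1}, \eqref{T2}, and Lemma~\ref{ldt}, there are polynomial maps $f^*=(\xi^*,A^*)$ and $Q^*$ of degree at most $h$ which differ from $f$ and $Q$ on at most a proportion $4\delta_0$ of their domains. Each of \eqref{T3} and \eqref{T4} reads at most five values, and for a random constraint each value is read at a uniformly distributed point. So each of these equations holds for $f^*$ and $Q^*$ with probability at least $1-21\delta_0>1/2$. They are polynomial equations in $v_0,\dots,v_3,c,c'$ of degree at most $3h^2\leq q/2$, so by the Schwartz--Zippel lemma they hold identically.

Since $q\geq d$, the vectors $s$ generate the additive group $F^d$. Thus \eqref{T3} gives $\xi^*(0,b)=\xi^*(0,0)+b$ for all $b$, and so $\xi^*$ is surjective. For $b\in\{0,1\}^d$ choose $\sigma(b)\in V$ with $\xi^*(\sigma(b))=b$. When $v_i=\sigma(b_i)$ for $0\leq i\leq 3$, the right side of \eqref{T4} vanishes. By the definition of $\Phi$, the function $A^*\circ\sigma$ takes values in $\{0,1\}$ and satisfies \eqref{oracle}. Hence $x\in L$.

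\emph{The clauses.} The content of a cell can be stored as a binary string of some fixed length $\poly(m)$, with any surplus bits ignored. Encode these strings by an explicit binary linear code of length $k\leq\poly(m)$ and relative distance at least an absolute constant $\delta_1>0$ (see \cite{jus}). Replace each cell $y$ by Boolean variables $(y,1),\dots,(y,k)$, with $g(y,i)=(gy,i)$.

For each basic constraint $\theta$, a circuit of size $\poly(m)$ checks that the cells of $\theta$ carry codewords and that the strings which they encode satisfy $\theta$. Let $\Psi_\theta$ be the list of clauses that the assignment tester produces from this circuit. We place each auxiliary variable of each $\Psi_\theta$ in a new regular $P$-orbit of variables. By repeating whole lists, we may assume that the lengths of any two of the $\Psi_\theta$ differ by a factor of at most two. Let $C_1,\dots,C_r$ be their concatenation. The lists $g\Psi_\theta$ have pairwise disjoint sets of auxiliary variables, so (i) holds.

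Now suppose that $x\notin L$, and take any assignment. Decode each cell using a nearest codeword. The resulting filling violates $g\theta$ for more than a proportion $\delta_0/2$ of the pairs $(g,\theta)$. For such a pair, every accepted input carries a different codeword in one of the at most ten cells. It therefore differs from our assignment in at least a proportion $\delta_1/20$ of the input bits, and so at least a proportion $c_1\delta_1/20$ of $g\Psi_\theta$ is falsified. Thus (ii) holds with $\gamma=c_1\delta_0\delta_1/80$.
\end{proof}

\section{Approximating the base size}\label{approx}

In this section we turn the formulae of Proposition~\ref{sympcp} into set systems and deduce Theorem~\ref{main}. The reduction is that of Lund and Yannakakis \cite{ly} and Feige \cite{feige}, in a form close to that of Moshkovitz \cite{mosh}. We give it in full, because each step must preserve the symmetry and keep the sets small.

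Fix $L\in\NEXP$ and an integer $D\geq10$. Let $x$ be a word of length $m$, and take $\gamma,P,C_1,\dots,C_r$ from Proposition~\ref{sympcp}. The construction depends on positive integers $t$ and $M$ and a rational number $\lambda\in[1/m,1)$. We put
$$\eta=(1-\gamma^2/144)^t\qquad\text{and}\qquad\ell=\lfloor(D-2)\ln M\rfloor,$$
and assume that $M\geq2$ and
\begin{equation}\label{param}
M^{1/D}>\ell\ln(2^{t+1}D),\qquad D^3\ell^2(\eta+\lambda)<1.
\end{equation}

We first define a bipartite multigraph. Its left vertex set is $U=(P\times[r])^t$, whose members we view as $t$-tuples of clauses $gC_a$. Its right vertices are the $t$-tuples of variables. Its edge set is $E=U\times[3]^t$: an edge selects one literal from each of $t$ clauses, and joins the tuple of clauses to the tuple of selected variables. A \emph{left label} is an element of $\Sigma=(\{0,1\}^3\setminus\{0\})^t$, read as a list of truth values for the $3t$ literals. A \emph{right label} is an element of $\Gamma=\{0,1\}^t$. Each edge $e$ gives a map $\pi_e:\Sigma\to\Gamma$, which returns the implied values of the selected variables. A labelling of the vertices \emph{satisfies} $e$ if $\pi_e$ sends the label of its left end to the label of its right end. The group $H=P^t$ acts on this multigraph, semiregularly on $U$ and on $E$, and $\pi_{he}=\pi_e$ for all $h\in H$.

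If $x\in L$, then some labelling satisfies every edge. If $x\notin L$ and $t=1$, then no labelling satisfies more than a proportion $1-\gamma/3$ of the edges. Raz's parallel repetition theorem \cite{raz}, in the form \cite[Corollary 1.2]{ds}, states that a bound $1-\delta$ for $t=1$ implies the bound $(1-\delta^2/16)^t$ for every $t$. Hence
\begin{equation}\label{sound}
\text{if $x\notin L$, then no labelling satisfies more than $\eta|E|$ edges.}
\end{equation}

The set $E_w$ of edges at a right vertex $w$ may be exponentially large, so we shall compare its members only along a sparse expander. Let $J=\lceil2\lambda^{-2}\ln(4|H|)\rceil$ and $\Delta=J(3r)^t$.

\begin{lemma}\label{walk}
There is an $H$-invariant symmetric stochastic matrix $T$, indexed by $E$, with at most $\Delta$ non-zero entries in each row and with the following properties. It is block diagonal with blocks indexed by the non-empty sets $E_w$, and each block has norm at most $\lambda$ on the functions of mean zero. It can be found in time polynomial in $|E|$ and $|H|^J$.
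\end{lemma}

\begin{proof}
Choose one vertex $w$ from each $H$-orbit of non-isolated right vertices. Take a list $S$ of $J$ independent uniformly random elements of the elementary abelian $2$-group $H_w$. By Hoeffding's inequality, the mean over $S$ of a given non-trivial character exceeds $\lambda$ in absolute value with probability at most $2\exp(-J\lambda^2/2)\leq1/(2|H|)$. So for some $S$ all these means lie in $[-\lambda,\lambda]$, and we find such an $S$ by exhaustive search.

As $H$ has $(3r)^t$ orbits on $E$, the set $E_w$ is a union of $k\leq(3r)^t$ regular $H_w$-orbits, with representatives $e_1,\dots,e_k$. Let the block at $w$ describe the random step from $he_i$ to $hse_j$, where $s\in S$ and $j\in[k]$ are independent and uniform. This block is symmetric, and its eigenvalues on the functions of mean zero are either zero or means of non-trivial characters over $S$. It is $H_w$-invariant, so it can be transported unambiguously to the other vertices in the orbit of $w$.
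\end{proof}

A \emph{chain} is a sequence $(e_1,\dots,e_D)$ of edges with $T(e_i,e_{i+1})>0$ for all $i<D$. All edges of a chain have the same right end. To choose a \emph{random chain}, take $e_1$ uniformly from $E$ and make $D-1$ steps according to $T$. Each $e_i$ is then uniform in $E$, so its left end is uniform in $U$. The last ingredient is one of Feige's partition systems.

\begin{lemma}\label{part}
There are maps $\rho_z:[M]\to[D]$, for $z\in\Gamma$, with the following property. For every $\Gamma'\subseteq\Gamma$ with $|\Gamma'|\leq\ell$ and every $\iota:\Gamma'\to[D]$, some $y\in[M]$ satisfies $\rho_z(y)\neq\iota(z)$ for all $z\in\Gamma'$.
\end{lemma}

\begin{proof}
Choose the values $\rho_z(y)$ independently and uniformly. Given $\Gamma'$ and $\iota$, each $y$ is suitable with probability at least $(1-1/D)^\ell\geq\exp(-\ell/(D-1))\geq M^{-1+1/D}$. So no $y$ is suitable with probability at most $\exp(-M^{1/D})$. There are at most $(2^{t+1}D)^\ell$ pairs $(\Gamma',\iota)$, and the result follows from \eqref{param}.
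\end{proof}

Let $X$ be the set of pairs $(\mathbf{e},y)$, where $\mathbf{e}=(e_1,\dots,e_D)$ is a chain and $y\in[M]$. For $u\in U$ and $\sigma\in\Sigma$ define
$$X_{u,\sigma}=\bigl\{(\mathbf{e},y)\in X:\text{for some $i$, the left end of $e_i$ is $u$ and }\rho_{\pi_{e_i}(\sigma)}(y)=i\bigr\}.$$
The group $H$ acts on $X$ through its action on chains, and $hX_{u,\sigma}=X_{hu,\sigma}$. These sets therefore form an $H$-system with $(7r)^t$ orbits and width at most
$$s:=3^tD\Delta^{D-1}M.$$

\begin{prop}\label{gap}
Let $\tau$ be the covering number of this system. If $x\in L$ then $\tau\leq|U|$, and if $x\notin L$ then $\tau>(1-3/D)|U|\ln M$.
\end{prop}

\begin{proof}
Suppose that $x\in L$, and take a labelling that satisfies every edge, with left labels $\sigma(u)$. Let $(\mathbf{e},y)\in X$, let $z$ be the label of the right end of $\mathbf{e}$, and let $i=\rho_z(y)$. Then $(\mathbf{e},y)\in X_{u,\sigma(u)}$, where $u$ is the left end of $e_i$. Hence $\tau\leq|U|$.

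Now suppose that $x\notin L$, but that the sets $X_{u,\sigma}$ with $\sigma\in\Sigma_u$ cover $X$, where $\sum_u|\Sigma_u|\leq(1-3/D)|U|\ln M$. Call a chain with left ends $u_1,\dots,u_D$ \emph{light} if $\sum_i|\Sigma_{u_i}|\leq\ell$. For a random chain this sum has mean at most $(D-3)\ln M$, whilst $\ell+1>(D-2)\ln M$. By Markov's inequality, a random chain is light with probability at least $1/D$.

If $\mathbf{e}$ is light, then the sets $\Gamma_i=\pi_{e_i}(\Sigma_{u_i})$ are not pairwise disjoint. For otherwise we could apply Lemma~\ref{part} to their union, with $\iota$ taking the value $i$ on $\Gamma_i$, and obtain a point $(\mathbf{e},y)$ that is not covered. So we may fix $i<j$ such that, with probability at least $D^{-3}$, a random chain is light and has $\Gamma_i\cap\Gamma_j\neq\emptyset$.

For each $u$ choose $\sigma(u)$ and $\sigma'(u)$ uniformly from $\Sigma_u$, making all choices independently (if $\Sigma_u$ is empty, use any label). Then
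\begin{equation}\label{agree}
\pi_{e_i}(\sigma(u_i))=\pi_{e_j}(\sigma'(u_j))
\end{equation}
with probability at least $D^{-3}\ell^{-2}$. Fix $\sigma$ and $\sigma'$ for which this bound holds over the choice of chain alone. For a right vertex $w$ and $z\in\Gamma$, let $\mu_z$ be the proportion of edges $e\in E_w$ for which $\pi_e$ sends the $\sigma$-label of the left end to $z$. Define $\mu_z'$ similarly using $\sigma'$. By Lemma~\ref{walk}, the block of $T^{j-i}$ at $w$ has norm at most $\lambda$ on the functions of mean zero. Given that the chain has right end $w$, the probability of \eqref{agree} is therefore at most
$$\sum_{z\in\Gamma}\Bigl(\mu_z\mu'_z+\lambda\sqrt{\mu_z\mu'_z}\Bigr)\leq\max_z\mu_z+\lambda.$$
Label each $w$ with a $z$ that maximises $\mu_z$. The mean of $\max_z\mu_z$ is the proportion of edges satisfied by these labels together with $\sigma$, and this is at most $\eta$ by \eqref{sound}. Hence $D^{-3}\ell^{-2}\leq\eta+\lambda$, contradicting \eqref{param}.
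\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
We use the approximation algorithm to decide whether $x\in L$, and may assume that $m$ is large. Construct the system above. If its sets do not cover $X$, then $x\notin L$ by Proposition~\ref{gap}. Otherwise let $R$ be the least power of two with $R\geq D(7r)^t$, and construct all the groups $G_\kappa$ of Proposition~\ref{merge}. Note that $R/|U|\leq2D(7/|P|)^t$, which tends to zero with increasing $m$. If $x\in L$, then
$$\min_\kappa b(G_\kappa)\leq\frac{D}{D-1}|U|+R\leq(1+2/D)|U|.$$
If $x\notin L$, then $b(G_\kappa)>(1-3/D)|U|\ln M$ for every $\kappa$. Since $(1-5/D)(1+2/D)<1-3/D$, the least value that the algorithm returns on the groups $G_\kappa$ tells us whether $x\in L$, provided that their degrees $n$ satisfy
\begin{equation}\label{ratio}
\alpha(n)\leq(1-5/D)\ln M.
\end{equation}

We next bound the degrees and the running time. As $\lambda\geq1/m$, each of $\log|H|$, $J$, $\Delta$, $R$, and $s/M$ is at most $m^{O(t)}$, where the implied constant depends only on $L$ and $D$. There are at most $R^R$ maps $\kappa$, and the maps in Lemma~\ref{part} can be found by examining $D^{2^tM}$ candidates. So there is a positive integer $C$, independent of $x,t,M,\lambda$, such that
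\begin{equation}\label{size}
\log n\leq Mm^{Ct},\qquad\text{and the whole procedure takes time }2^{O(Mm^{Ct})}.
\end{equation}
It remains to choose the parameters. Fix $c$ with $(1-\gamma^2/144)^c\leq\exp(-3)$.

For (i), take $D=10$, $t=\lceil c\ln\ln M\rceil$, and $\lambda=\lceil\ln M\rceil^{-3}$. Then $\eta+\lambda\leq2(\ln M)^{-3}$, so \eqref{param} and \eqref{ratio} hold when $M$ is a sufficiently large constant. By \eqref{size} the procedure takes time $2^{\poly(m)}$, and so $L\in\EXP$.

For (ii), take $D\geq\max(10,6/\varepsilon)$, and put
$$t=\lceil c\ln\ln m\rceil,\qquad\lambda=\lceil\ln m\rceil^{-3},\qquad M=m^{CDt}.$$
Then $\eta+\lambda\leq2(\ln m)^{-3}$ and $\ell=O(\ln m\ln\ln m)$, so \eqref{param} holds for large $m$. By \eqref{size} we have $\log n\leq M^{1+1/D}$, whence
$$(1-\varepsilon)\ln\ln n\leq(1-\varepsilon)(1+1/D)\ln M\leq(1-5/D)\ln M.$$
This is \eqref{ratio}, and the procedure takes time $2^{m^{O(\log\log m)}}$.
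\end{proof}

\section{Computing the base size}\label{np}

The construction of Proposition~\ref{merge} is exponential in the number of orbits, so for Theorem~\ref{exact} we return to Lemma~\ref{code} and use codes that do not come from set systems. The difficulty is that a point of a group of polynomial degree can read only logarithmically many bits of a codeword, yet by transitivity it must take part in polynomially many conditions. We resolve this by forcing a minimum base to contain many copies of each point, and using characters to spread the conditions across the copies.

We begin by making the clique problem translation-invariant. This is the method by which the clique number was shown to be NP-hard for Cayley graphs \cite{cgv,gr}.

\begin{lemma}\label{clique}
Let $\Lambda$ be a graph with $N$ vertices, let $5\leq k\leq N$, and let $q$ be the least power of two greater than $(N+1)^5$. One can construct in polynomial time a set $C\subseteq\F_q\setminus\{0\}$ such that $\Lambda$ has a clique of size $k$ if and only if there are $z_1,\dots,z_k\in\F_q$ with $z_i+z_j\in C$ whenever $i\neq j$.
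\end{lemma}

\begin{proof}
Choose $a_u\in\F_q$ for each vertex $u$ in turn, avoiding all sums of at most five earlier choices. Then no non-empty set of at most six of the $a_u$ has sum zero. Let $C$ consist of the sums $a_u+a_v$ over the edges $\{u,v\}$. A clique of size $k$ clearly gives suitable $z_i$.

Conversely, given the $z_i$, let $e_{ij}$ be the edge with sum $z_i+z_j$. For $1<i<j$ the sums of $e_{1i},e_{1j},e_{ij}$ add to zero, so each vertex lies in an even number of these three edges, and they form a triangle. Thus $e_{12},\dots,e_{1k}$ are at least four distinct edges which meet in pairs, and so they have a common vertex. Their other ends are pairwise adjacent, which gives a clique of size $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
The problem is in NP, because pointwise stabilisers can be computed in polynomial time \cite{ser}. To prove hardness, take $\Lambda,k,q,C$ as in Lemma~\ref{clique}. Let $Y=\langle\omega\rangle$ be the multiplicative group of $\F_{q^2}$, and let
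$$P=\Z_k\times Y\times\F_q,\qquad I=(\Z_k\setminus\{0\})\times(\F_q\setminus C).$$
Since $|I|\leq(k-1)q<|Y|$, we can choose distinct homomorphisms $\chi_{j,c}:Y\to\F_{q^2}^\times$ for $(j,c)\in I$. We define three kinds of code over $P$.
\begin{itemize}
\item[(a)] The code $K_0$ consists of the functions $(i,y,z)\mapsto\alpha(i,y)$, where $\alpha:\Z_k\times Y\to\F_2$ is arbitrary.
\item[(b)] Let $\varphi$ range over a basis of the space of $\F_2$-linear maps $\F_q\to\F_2$. The code $K_\varphi$ consists of the functions
$$(i,y,z)\mapsto\bigl(\alpha(i,y)+\beta(i,y)\varphi(z),\ \alpha(i,\omega y)+\beta(i,\omega y)(\varphi(z)+1)\bigr),$$
where $\alpha,\beta:\Z_k\times Y\to\F_2$ are arbitrary.
\item[(c)] The code $K_1$ consists of the functions sending $(i,y,z)$ to
$$\sum_{(j,c)\in I}\chi_{j,c}(y)\bigl(\alpha_{j,c}(i)+\beta_{j,c}(i)z,\ \alpha_{j,c}(i+j)+\beta_{j,c}(i+j)(z+c)\bigr),$$
where $\alpha_{j,c},\beta_{j,c}:\Z_k\to\F_{q^2}$ are arbitrary.
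\end{itemize}
In each case, translating $i$, $y$, or $z$ only changes the parameters, so these are codes over $P$. Distinct parameters give distinct functions; in (c) this follows from the linear independence of characters. Let $K$ be the direct product of all these codes. Its members take values in a group of order $2\cdot q^2\cdot q^4$, and a set detects $K$ if and only if it detects each factor. Lemma~\ref{code} gives, in polynomial time, a transitive metabelian group $G\cong K\rtimes P$ of degree at most $2kq^9$. We claim that $b(G)\leq k|Y|$ if and only if $\Lambda$ has a clique of size $k$.

A subset of $P$ detects $K_0$ if and only if it projects onto $\Z_k\times Y$. The subsets of size at most $k|Y|$ that do so are therefore the graphs
$$S=\{(i,y,\zeta(i,y)):i\in\Z_k,\ y\in Y\}$$
of functions $\zeta:\Z_k\times Y\to\F_q$. A member of $K_\varphi$ vanishes on $S$ if and only if
$$\alpha(i,y)+\beta(i,y)\varphi(\zeta(i,y))=0=\alpha(i,y)+\beta(i,y)\bigl(\varphi(\zeta(i,\omega^{-1}y))+1\bigr)$$
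for all $i$ and $y$. These equations force $\alpha=\beta=0$ exactly when $\varphi(\zeta(i,y))=\varphi(\zeta(i,\omega^{-1}y))$ for all $i$ and $y$. Hence $S$ detects every $K_\varphi$ if and only if $\zeta(i,y)=z_i$ is independent of $y$.

Suppose that this holds. By the linear independence of the $\chi_{j,c}$, a member of $K_1$ vanishes on $S$ if and only if
$$\alpha_{j,c}(i)+\beta_{j,c}(i)z_i=0=\alpha_{j,c}(i)+\beta_{j,c}(i)(z_{i-j}+c)$$
for all $i\in\Z_k$ and $(j,c)\in I$. These equations have only the zero solution exactly when $z_i+z_{i-j}\neq c$ for all such $i,j,c$, that is, when $z_i+z_{i'}\in C$ for all $i\neq i'$. The claim now follows from Lemma~\ref{clique}, and the theorem from the NP-hardness of the clique problem.
\end{proof}

This reduction only separates $b(G)=k|Y|$ from $b(G)>k|Y|$. It would be interesting to know whether $\mathrm{P}\neq\mathrm{NP}$ alone excludes a constant-factor approximation for transitive groups.

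\end{document}
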